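\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\de}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\lab}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}

\title[Strong collections and line bundles on Hassett spaces]
{Strong exceptional collections and line bundles on certain Hassett spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

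\begin{abstract}
Let $Z_n$ be the Hassett space of rational curves with two markings of weight
$\frac12+\epsilon$ and $n$ markings of weight $\frac1n$. Castravet and Tevelev
found a full exceptional collection on $Z_n$ invariant under $S_2\times S_n$.
For even $n\ge4$ it contains torsion sheaves. We show that for every $n$ there is
an invariant full exceptional collection which is strong and consists of vector
bundles. For even $n\ge8$, bundles of higher rank cannot be avoided: $Z_n$ has
full exceptional collections of line bundles, but none of them is strong and none
of them is $S_n$-invariant. The bound $n\ge8$ is sharp for both statements.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Manin and Orlov conjectured that the derived category of
$\overline{\mathcal M}_{0,n}$ is generated by an exceptional collection whose
members are permuted by $S_n$. Castravet and Tevelev proved this in \cite{CT2} by
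cutting the category into derived categories of simpler Hassett spaces \cite{Ha}.
They treated one family of these spaces separately in \cite{CT}, and that family
is our subject.

\begin{notn}
We work over $\CC$. Let $n\ge2$ and $N=\{1,\ldots,n\}$. We write $Z_n$ for the
Hassett space in which two markings $0,\infty$ have weight $\frac12+\epsilon$,
with $0<\epsilon\ll1$, and the markings in $N$ have weight $\frac1n$. It is a
smooth projective toric variety of dimension $n-1$, and $S_2\times S_n$ acts on it
by relabeling. An exceptional collection is \emph{invariant} under a group if the
group permutes the isomorphism classes of its members. It is \emph{strong} if
$\Ext^q$ between any two members vanishes for $q\neq0$.
\end{notn}

The main theorem of \cite{CT} provides an $(S_2\times S_n)$-invariant full
exceptional collection on $Z_n$. For odd $n$ it consists of line bundles and is
strong; see also the independent work of Ballard, Duncan and McFaddin
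\cite[Theorem 1.3]{BDM}, where $Z_n$ is the del Pezzo variety $V_{n-1}$. For even
$n\ge4$ it contains torsion sheaves. For even $n\ge6$ some pairs of these sheaves
have both $\Hom$ and $\Ext^1$, so no choice of shifts makes it strong.

Several later results are close to this setting. Sanchez \cite{Sa} constructed
full strong exceptional collections of line bundles on permutohedral varieties,
one of which is $Z_4$. Invariant collections were found by Erman, Hanlon, Liu and
Zheng \cite{EHLZ} in the Cox category of a toric variety, and by Wuebben \cite{Wu}
on toric Fano varieties. For even $n\ge4$, however, $Z_n$ is not Fano. Bakhtary's
theorem on blow-ups \cite{Ba} gives a tilting bundle on $Z_n$, but its summands
need not be exceptional. Our first result is the following.

\begin{thm}\label{main}
For every $n$, the space $Z_n$ has an $(S_2\times S_n)$-invariant full strong
exceptional collection of vector bundles.
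\end{thm}

The odd case suggests that line bundles should suffice, as predicted for all
smooth projective toric varieties by King's conjecture. That conjecture is false
in general \cite{HP06,Mi,Ef}. We find exactly when it holds for $Z_n$, and exactly
when a collection of line bundles can be invariant. The two answers agree.

\begin{thm}\label{lines}
For every $n$, the space $Z_n$ has a full exceptional collection of line bundles.
The following conditions are equivalent:
\begin{itemize}
\item[(a)] $n$ is odd or $n\le6$;
\item[(b)] some such collection is strong;
\item[(c)] some such collection is $S_n$-invariant;
\item[(d)] some such collection is $(S_2\times S_n)$-invariant.
\end{itemize}
\end{thm}

Thus for even $n\ge8$ line bundles cannot be used in Theorem \ref{main}, even if
one gives up either strongness or invariance. For $n=4,6$ we obtain (b) and (d)
from different collections, and we do not decide whether a single collection of
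line bundles has both properties.

For odd $n$ and for $Z_2=\PP^1$ both theorems are known. From now on
$$n=2r\ge4,\qquad m=\lfloor r/2\rfloor,$$
and $T$ denotes an $r$-element subset of $N$. Let $\de_{i\infty}$ and $\de_{i0}$ be
the divisors on which the marking $i$ meets $\infty$, respectively $0$. Let $\de_T$
be the divisor of nodal curves with $T\cup\{\infty\}$ on one component and
$T^c\cup\{0\}$ on the other. The $\de_T$ are disjoint copies of
$\PP^{r-1}\times\PP^{r-1}$ with normal bundle $\cO(-1,-1)$, the first factor
corresponding to $T\cup\{\infty\}$. We mostly write line bundles additively, and
$\psi_\infty$ is the cotangent class at $\infty$.

\begin{defn}[{cf.\ \cite[Definition 1.7]{CT}}]\label{defL}
Let $E\subseteq N$, $e=|E|$, and $p\equiv e\pmod2$. Put
$$L_{E,p}=-\frac{e-p}2\psi_\infty-\sum_{i\in E}\de_{i\infty}
-\sum_{x_T>0}x_T\de_T,\qquad x_T=|E\cap T|-\frac{e-p}2 .$$
The pair $(E,p)$ is \emph{admissible} if $|p|\le 2m-e$ or $|p|\le e-2m-2$. Its
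\emph{level} $\ell\in\{0,\ldots,n-1\}$ is $e$ in the first case and $e-1$ in the
second.
\end{defn}

\begin{defn}
The \emph{label} of the line bundle $\cO(\al,\be)$ on $\PP^{r-1}\times\PP^{r-1}$ is
$$(x,t)=(\be-\al,\ m-\al-\be).$$
We denote this bundle by $\cO\lab{x,t}$, and its direct image from $\de_T$ to $Z_n$
by $\cO_T\lab{x,t}$. Let $\Lambda$ be the set of labels with
$$|x|\le m,\qquad -1\le t\le n-2,\qquad t\le r-2\ \text{ if }\ |x|=r/2 .$$
Fix a nondecreasing function $k\colon\{0,\ldots,n-1\}\to\{0,\ldots,n-2\}$ with
$k(r)<r$. Adding $\de_T$ to a line bundle changes its label on $\de_T$ from $(x,t)$
to $(x,t+2)$. So for an admissible pair of level $\ell$ there is a unique line bundle
$$G_{E,p}=L_{E,p}+\sum_Tc_T\de_T$$
whose label on every $\de_T$ has $t\in\{k(\ell)-1,k(\ell)\}$.
\end{defn}

Theorem \ref{main} follows from the next statement.

\begin{thm}\label{coll}
\emph{(1)} The line bundles $G_{E,p}$, for all admissible pairs, and the sheaves
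$\cO_T\lab{x,t}$, for all $T$ and all $(x,t)\in\Lambda$ with $t\ge1$, form an
$(S_2\times S_n)$-invariant full exceptional collection. The line bundles are
listed by decreasing level and the torsion sheaves by decreasing $t$, with ties
broken arbitrarily. A line bundle of level $\ell$ precedes $\cO_T\lab{x,t}$ if and
only if $k(\ell)\ge t$.

\emph{(2)} Let $k(\ell)=\max(\ell-1,0)$. The collection dual to the shifted objects
$G_{E,p}[\ell]$ and $\cO_T\lab{x,t}[t]$ is an $(S_2\times S_n)$-invariant full
strong exceptional collection of vector bundles.
\end{thm}

In \cite{CT} all torsion sheaves come first. Here a different set of torsion
sheaves is distributed among the line bundles, so that the whole collection fits
into $\dim Z_n+1$ levels. This is what makes the dual collection strong. The
principle goes back to Bondal and Polishchuk \cite{BP} for collections of length
$\dim X+1$, and to Bridgeland and Stern \cite{BS} for collections with $\dim X+1$
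blocks. Symmetric collections on $\PP^{r-1}\times\PP^{r-1}$ of a shape similar to
$\Lambda$ appear in \cite{Re}. Our passage from torsion sheaves to line bundles is
modeled on the augmentations of \cite{HP11}.

The two obstructions in Theorem \ref{lines} are independent. The first comes from
the resolution of a curve transverse to $\de_T$, and the second from the Lefschetz
fixed point formula.

\smallskip
\noindent{\bf Organization of paper.}
Section \ref{prelim} recalls what we need from \cite{CT} and describes the
cohomology of line bundles on $Z_n$. Theorem \ref{coll} is proved in Section
\ref{seccoll}. The constructions for Theorem \ref{lines} are in Section
\ref{secexist} and the obstructions are in Section \ref{secnon}.

\section{Preliminaries on the spaces $Z_n$}\label{prelim}

Admissibility is equivalent to the condition $|p|+\min(e,n+1-e)\le r$ used in
\cite{CT}.

\begin{thm}[{\cite[Theorem 1.8]{CT}}]\label{CTthm}
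There is a full exceptional collection on $Z_n$ which consists of sheaves
supported on the divisors $\de_T$, followed by the $L_{E,p}$ for all admissible
pairs, in any order in which $e$ is nonincreasing. The involution in $S_2$ takes
$L_{E,p}$ to $L_{E,-p}$.
\end{thm}

The fan of $Z_n$ lies in $\ZZ^N/\ZZ(1,\ldots,1)$. The rays of $\de_{i\infty}$,
$\de_{i0}$, $\de_T$ are generated by $\mathbf e_i$, $-\mathbf e_i$,
$\sum_{i\in T}\mathbf e_i$. We denote the corresponding vertices of the simplicial
complex $\Sigma$ of the fan by $i^+$, $i^-$, $T$. Since fewer than $r$ light
markings can coincide with a heavy one, the faces of $\Sigma$ are
$$A^+\cup B^-\quad(A\cap B=\emptyset,\ |A|,|B|<r),\qquad
\{T\}\cup A^+\cup B^-\quad(A\subsetneq T,\ B\subsetneq T^c).$$
The star of $T$ gives an open set $Y_T\subset Z_n$, which is the total space of
$\cO(-1,-1)$ over $\de_T$.

For $\xi\in\ZZ^N$ and $J\subseteq N$ write $\xi(J)=\sum_{i\in J}\xi_i$. The class $M$
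of a divisor
\begin{equation}\label{div}
\sum_i\xi_i\de_{i\infty}+\sum_i\eta_i\de_{i0}+\sum_T\tau_T\de_T
\end{equation}
determines, and is determined by, the integers
$$d_i=\xi_i+\eta_i,\qquad u=\xi(N),\qquad \al_T=\xi(T)-\tau_T .$$
We have $M|_{\de_T}=\cO(\al_T,\be_T)$, where $\be_T=\eta(T^c)-\tau_T$. The group
$S_n$ preserves $u$. The involution preserves $d=(d_i)$ and replaces $u$ by
$d(N)-u$. The canonical class $K$ has $d_i=-2$ and $u=-n$. The class $\psi_\infty$
has $d=0$, $u=-1$ and restricts to $\cO(-1,0)$ \cite[Lemmas 2.6 and 4.5]{CT}. It
follows that
\begin{equation}\label{Lres}
L_{E,p}|_{\de_T}=\cO\lab{x_T,\ m-|x_T|}.
\end{equation}

The divisors \eqref{div} in a fixed class $M$ correspond to the vectors $\xi$ with
$\xi(N)=u$, which we call the \emph{exponents} of $M$. Given $T$, an exponent can
also be specified by choosing $\xi_i$ for $i\in T$, $\eta_j$ for $j\notin T$, and
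$\tau_T$, subject to $\xi(T)=\al_T+\tau_T$ and $\eta(T^c)=\be_T+\tau_T$. A vertex
of $\Sigma$ is \emph{negative} for $\xi$ if its coefficient in \eqref{div} is
negative. Let $\Sigma_\xi$ be the full subcomplex on the negative vertices. By
\cite[Theorem 9.1.3]{CLS},
\begin{equation}\label{coh}
H^q(Z_n,M)=\bigoplus_\xi\tilde H^{q-1}(\Sigma_\xi,\CC).
\end{equation}
We call $M$ \emph{acyclic} if $R\Gamma(M)=0$. In that case every $\Sigma_\xi$ is
nonempty and has the cohomology of a point.

\begin{lemma}\label{corner}
Suppose $H^1(M)=0$. If an exponent has $\xi_i\ge0$ for $i\in T$, $\eta_j\ge0$ for
$j\notin T$, and $\tau_T<0$, then $T$ is its only negative vertex. In particular,
if $\al_T,\be_T\ge1$, then
$$d_i\ge\al_T-1\quad(i\in T),\qquad d_j\ge\be_T-1\quad(j\notin T).$$
\end{lemma}

\begin{proof}
The vertex $T$ is isolated in $\Sigma_\xi$, which is connected by \eqref{coh}. For
the last claim take $\tau_T=-1$, $\xi_i=\al_T-1$, $\eta_j=\be_T-1$, and let the other
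entries of $\xi$ on $T$ and of $\eta$ on $T^c$ be zero. Then $\eta_i\ge0$ and
$\xi_j\ge0$.
\end{proof}

\begin{lemma}\label{euler}
Let $\xi$ be an exponent of an acyclic line bundle. Put $A=\{i:\xi_i<0\}$ and
$B=\{i:\eta_i<0\}$. If $B\subset A$ and $|B|<r\le|A|$, then the number of negative
vertices $T$ with $B\subset T\subseteq A$ is
$$\nu=\binom{|A\setminus B|-1}{r-|B|-1}.$$
\end{lemma}

\begin{proof}
The sum of $(-1)^{|\sigma|}$ over all faces $\sigma$ of $\Sigma_\xi$, the empty one
included, is zero. For faces $A'^+\cup B'^-$, the sum over
$B'\subseteq B\setminus A'$ vanishes unless $B\subseteq A'$. So these faces contribute
$$\sum_{j<r-|B|}(-1)^{|B|+j}\binom{|A\setminus B|}{j}=(-1)^{r-1}\nu .$$
For the same reason, the faces containing a negative vertex $T$ contribute $0$
unless $B\subset T$. Suppose $B\subset T$. Then $A\cap T\ne\emptyset$, as $T$ is not
isolated. The contribution is therefore $(-1)^r$ if $T\subseteq A$, and $0$
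otherwise.
\end{proof}

The Lefschetz formula, applied to $\Sigma_\xi$, gives one more test.

\begin{lemma}\label{lef}
Let $\gamma\in S_n$ fix an acyclic line bundle and an exponent $\xi$ of it. If every
$\gamma$-stable face of $\Sigma$ is fixed vertexwise, then the fixed subcomplex of
$\Sigma_\xi$ has Euler characteristic $1$.\qed
\end{lemma}

\section{Proof of Theorem \ref{coll}}\label{seccoll}

\subsection{The set $\Lambda$}
Every label has $x+t\equiv m\pmod 2$. In particular $t$ is even if $|x|=r/2$. One
sees that $|\Lambda|=r^2$.

\begin{lemma}\label{values}
Fix $T$ and $\ell$. As $(E,p)$ runs over the admissible pairs of level $\ell$, the
values of $x_T$ are all integers with $|x|\le r/2$ if $\ell\le2m$, and all integers
with $|x|<r/2$ if $\ell>2m$. The labels of $L_{E,p}$ and $G_{E,p}$ on $\de_T$ lie in
$\Lambda$.
\end{lemma}

\begin{proof}
The integers $|E\cap T|$ and $\frac{e-p}2$ vary independently. Their ranges are
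$[0,e]$ and $[e-m,m]$ if $e\le2m$. They are $[e-r,r]$ and $[m+1,e-m-1]$ if
$e\ge2m+2$. This gives the first claim. The second follows from \eqref{Lres} and
$k(r)<r$.
\end{proof}

\begin{lemma}\label{acyclic}
Let $(x,t),(x',t')\in\Lambda$ and $j\ge0$. If $t-2j-t'>-|x-x'|$, then
$\cO\lab{x,t-2j}\otimes\cO\lab{x',t'}^{-1}$ is acyclic.
\end{lemma}

\begin{proof}
Up to exchanging the factors, this bundle is $\cO(-a,-b)$ with $a-b=|x-x'|\le r$,
$a+b\le t-t'$ and $a\ge1$. It is acyclic if $a\le r-1$. This holds when $a-b=r$,
since then $t-t'\le r-2$. If $a\ge r$ and $a-b<r$, then $b\ge1$, and $a+b\le n-1$
gives $b\le r-1$. So the bundle is again acyclic.
\end{proof}

\begin{lemma}\label{generate}
The bundles $\cO\lab{x,t}$ with $(x,t)\in\Lambda$ generate
$D^b(\PP^{r-1}\times\PP^{r-1})$.
\end{lemma}

\begin{proof}
Call an integer $j$ complete if all $\cO(j,\be)$ are generated. By symmetry, all
$\cO(\al,j)$ are then generated too. By Beilinson's theorem it is enough to check
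$r$ consecutive values of $\be$, and the lemma follows once $r$ consecutive integers
are complete.

Put $m'=r-1-m\le m$. For $-m'\le j\le0$ and $-m'\le x\le m$, the label
$(x,m-2j-x)$ of $\cO(j,j+x)$ lies in $\Lambda$. So these $j$ are complete. Suppose
all integers in $[a,b]\supseteq[-m',0]$ are complete and $b-a+1<r$. Consider the
$r$ bundles
\begin{align*}
&\cO(b+1,\be),\quad a\le\be\le a+r-1, &&\text{if } a+b\le-m',\\
&\cO(a-1,\be),\quad b-r+1\le\be\le b, &&\text{if } a+b>-m'.
\end{align*}
Those with $\be\in[a,b]$ are generated. The others have
$|x|\le r-2-(b-a)\le m-1$ and $-1\le t\le n-2$, so their labels lie in $\Lambda$.
Hence the interval can be enlarged.
\end{proof}

\subsection{Exceptionality}
The collection is $S_n$-invariant by construction. The involution exchanges
$\de_T$ with $\de_{T^c}$ and swaps the two factors, so it replaces the label $(x,t)$
by $(-x,t)$. It therefore preserves the torsion sheaves and takes $G_{E,p}$ to
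$G_{E,-p}$.

Let $(x,t)\in\Lambda$ with $t\ge1$, so that also $(x,t-2)\in\Lambda$. Let $G$ be a
line bundle with label $(x',t')\in\Lambda$ on $\de_T$. Then
\begin{align*}
\RHom(G,\cO_T\lab{x,t})&=R\Gamma\big(\cO\lab{x,t}\otimes\cO\lab{x',t'}^{-1}\big),\\
\RHom(\cO_T\lab{x,t},G)&=R\Gamma\big(\cO\lab{x',t'}\otimes\cO\lab{x,t-2}^{-1}\big)[-1].
\end{align*}
By Lemma \ref{acyclic},
\begin{align}
\RHom(G,\cO_T\lab{x,t})&=0\quad\text{if } t'\le t\text{ and }(x',t')\ne(x,t),\label{v1}\\
\RHom(\cO_T\lab{x,t},G)&=0\quad\text{if } t'\ge t-2\text{ and }(x',t')\ne(x,t-2).\label{v2}
\end{align}
A line bundle of the collection has $t'<t$ if it follows $\cO_T\lab{x,t}$, and
$t'\ge t-1$ if it precedes it. This settles the mixed pairs.

Torsion sheaves on different divisors are orthogonal. The complex
$\RHom(\cO_T\lab{x',t'},\cO_T\lab{x,t})$ is an extension of
$$R\Gamma\big(\cO\lab{x,t}\otimes\cO\lab{x',t'}^{-1}\big)\quad\text{and}\quad
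R\Gamma\big(\cO\lab{x,t}\otimes\cO\lab{x',t'-2}^{-1}\big)[-1].$$
For $t\ge t'\ge1$, Lemma \ref{acyclic} shows that it is $\CC$ if the labels agree and
$0$ otherwise.

Finally let $G_{E,p}$ precede $G_{E',p'}$. We must show that $M=G_{E,p}-G_{E',p'}$ is
acyclic. It differs by a combination of the $\de_T$ from $M_0=L_{E,p}-L_{E',p'}$,
which is acyclic by Theorem \ref{CTthm}. On $\de_T$, each of $M$ and $M_0$ has the
form $\cO\lab{x,t}\otimes\cO\lab{x',t'}^{-1}$ with labels in $\Lambda$. The numbers
$x,x'$ are the same for both, and for both
$$t-t'\ge-|x-x'|.$$
For $M_0$ this follows from \eqref{Lres}. For $M$ it holds because $t-t'\ge-1$ and
$t-t'\equiv x-x'\pmod2$. Pass from $M_0$ to $M$ by adding or subtracting one $\de_T$
at a time. Each step is an exact sequence
$$0\to M_1(-\de_T)\to M_1\to M_1|_{\de_T}\to0 .$$
Its last term is acyclic by Lemma \ref{acyclic}, applied to whichever of the two
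pairs of labels has the larger $t-t'$. Hence $M$ is acyclic.

\subsection{Fullness}
Let $\cC$ be the admissible subcategory generated by the collection. If a line bundle
$G$ has label $(x,t)\in\Lambda$ on $\de_T$ with $t\ge1$, then $G\in\cC$ if and only if
$G(-\de_T)\in\cC$. By Lemma \ref{values}, $\cC$ therefore contains $L_{E,p}$ for all
admissible pairs. For the same reason, for every $T$ and every label in $\Lambda$,
it contains a line bundle with that label on $\de_T$.

Let $F\in\cC^\perp$. By Theorem \ref{CTthm}, $F$ is supported on $\bigcup\de_T$. So
$F=\bigoplus F_T$, where $F_T\in\cC^\perp$ is supported on $\de_T$. Let
$\rho\colon Y_T\to\de_T$ be the projection. Every line bundle on $Y_T$ is a pull-back,
so for each line bundle $G\in\cC$,
$$0=\RHom(G,F_T)=\RHom_{\de_T}(G|_{\de_T},\rho_*F_T).$$
By Lemma \ref{generate}, $\rho_*F_T=0$. As $\rho$ is affine, $F_T=0$. This proves
Theorem \ref{coll}(1).

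\subsection{The dual collection}
Given a full exceptional collection $Q_1,\ldots,Q_s$, there are objects $P_i$, unique
up to isomorphism, with $\RHom(P_i,Q_i)=\CC$ and $\RHom(P_i,Q_j)=0$ for $j\ne i$.
They form the \emph{dual} full exceptional collection $P_s,\ldots,P_1$ \cite{Bo}. By
uniqueness, the dual of an invariant collection is invariant.

\begin{lemma}\label{dual}
Let $F_1,\ldots,F_s$ be a full exceptional collection of sheaves on a smooth
projective variety $X$, and let $\ell_1\ge\ldots\ge\ell_s\ge0$ be integers. Assume:
\begin{itemize}
\item[(i)] $F_i$ has projective dimension at most $\dim X-\ell_i$ at every point;
\item[(ii)] $\Hom(F_i,F_j)=0$ whenever $i\ne j$ and $\ell_i=\ell_j$.
\end{itemize}
Then the collection dual to $Q_i=F_i[\ell_i]$ is strong and consists of vector bundles.
\end{lemma}

\begin{proof}
We have $\Hom(Q_i,Q_j[q])=0$ for $i\ne j$ and $q\le0$. By \cite[Lemma 3.14]{Ma}, the
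extension closure of a full exceptional collection with this property is the heart
of a bounded t-structure. Every nonzero object of the heart has some $Q_i$ as a
subobject and some $Q_i$ as a quotient. So if an object $F\ne0$ has lowest cohomology
in degree $a$ and highest in degree $b$, there are nonzero maps $Q_i[-a]\to F$ and
$F\to Q_j[-b]$ for some $i,j$.

Let $z\in X$ be a closed point. For $a<0$ we have $\Hom(Q_i[-a],\cO_z)=0$, because
$\ell_i\ge0$. For $b>0$, Serre duality and (i) give
$$\Hom(\cO_z,Q_j[-b])=\Ext^{\dim X-\ell_j+b}(F_j,\cO_z)^*=0 .$$
Thus $\cO_z$ lies in the heart. The functor $\RHom(P_i,-)$ is t-exact, so
$\RHom(P_i,\cO_z)$ is concentrated in degree $0$ for every $z$. Hence $P_i$ is a
vector bundle. Moreover $P_j$ has no nonzero map to any $Q_i[-b]$ with $b>0$. So its
cohomology lies in degrees $\le0$, and $\Ext^q(P_i,P_j)=0$ for $q>0$.
\end{proof}

Now take $k(\ell)=\max(\ell-1,0)$. The sheaves $\cO_T\lab{x,t}$ then stand between the
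line bundles of levels $t+1$ and $t$. Assign to them the level $t$, so that levels
are nonincreasing along the collection. Condition (i) holds because $t\le n-2$. Two
distinct line bundles of the same level are orthogonal, since their order is
arbitrary, and the same goes for two torsion sheaves. A torsion sheaf precedes the
line bundles of its level and has no nonzero map to them. So (ii) holds, and Lemma
\ref{dual} proves Theorem \ref{coll}(2).\qed

\section{Proof of Theorem \ref{lines}: existence}\label{secexist}

For a line bundle $G$ we use the two mutations
\begin{equation}\label{mut}
\big(G(\de_T)|_{\de_T},\ G\big)\rightsquigarrow\big(G,\ G(\de_T)\big),\qquad
\big(G,\ G|_{\de_T}\big)\rightsquigarrow\big(G(-\de_T),\ G\big).
\end{equation}
They may be applied to several $T$ in succession with the same $G$.

\subsection{Line bundles for every $n$}
Take $k(\ell)=\max(\ell-1,0)$ and consider a member $\cO_T\lab{x,t}$. By Lemma
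\ref{values}, some line bundle of level $t$ has $x_T=x$. By parity its label on $\de_T$
is $(x,t-2)$. Let $G$ be the first such bundle. By \eqref{v2}, the sheaf is orthogonal
to the bundles of level $t$ that precede $G$. It is also orthogonal to the other torsion
sheaves with the same $t$. So all torsion sheaves can be moved to stand directly in
front of their bundles $G$. Since $\cO_T\lab{x,t}=G(\de_T)|_{\de_T}$, the first mutation
in \eqref{mut} turns each of them into a line bundle. This proves the first assertion of
Theorem \ref{lines}.

\subsection{Invariant collections for $n=4$ and $n=6$}
Here $m=1$. Write $[x,t]$ for the block of sheaves $\cO_T\lab{x,t}$ with $T$ varying.

For $n=4$ take $k=(0,1,1,1)$. The only block is $[0,1]$, and it may be followed directly
by $G_{\emptyset,0}$, which has label $(0,-1)$. Mutation replaces the block by the
bundles $G_{\emptyset,0}(\de_T)$.

For $n=6$ take $k=(0,2,2,2,2,4)$. By \eqref{v1} and \eqref{v2}, the collection can be
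reordered to begin and end as follows:
\begin{gather*}
G_{N,2},\ [1,4],\ G_{N,-2},\ [-1,4],\ G_{N,0},\ [0,3],\ \ldots\\
\ldots,\ [1,2],\ G_{\emptyset,2},\ [-1,2],\ G_{\emptyset,-2},\ [0,1],\ G_{\emptyset,0}.
\end{gather*}
The mutations \eqref{mut} replace the six blocks by the bundles $G_{N,p}(-\de_T)$ and
$G_{\emptyset,p}(\de_T)$, for $p=0,\pm2$ and all $T$. In both cases the resulting set of
line bundles is $(S_2\times S_n)$-invariant. Thus (a) implies (d), and hence (c).

\subsection{Strong collections for $n=4$ and $n=6$}
The fan of $Z_4$ is the permutohedral fan, so (b) holds for $n=4$ by \cite{Sa}.

For $n=6$ let $V=Z_5$, with light markings $N'=\{1,\ldots,5\}$. Its fan has the cones
$A^+\cup B^-$ with $A,B$ disjoint of size at most $2$. On $V$ we define $d_i$ and
$L_{E,p}$ as before, omitting the $\de_T$. Thus $d_i(L_{E,p})$ is $-1$ for $i\in E$ and
$0$ otherwise. For $J\subset N'$ with $|J|=2$, consider the planes
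$$P_J^+=\bigcap_{j\in J}\de_{j\infty},\qquad P_J^-=\bigcap_{j\in J}\de_{j0}.$$
Planes of the same sign are disjoint, and so are $P_J^+$ and $P_J^-$. Every
torus-invariant curve of $V$ lies in one of these $20$ planes.

Let $U\to V$ be the universal $\PP^1$-bundle. Lift the planes $P_J^+$ to its section
$s_\infty$ and the planes $P_J^-$ to its section $s_0$. Comparing fans, we see that
$Z_6$ is the blow-up of $U$ along these $20$ disjoint subvarieties of codimension $3$.
Let $\de_P$ be the exceptional divisor over the plane $P$, and let $\pi\colon Z_6\to V$
be the projection.

The $30$ bundles $L_{E,p}$ with $|p|+\min(e,5-e)\le2$ form a full strong exceptional
collection on $V$, in which $\cO$ can be placed last \cite[Theorem 1.3]{BDM}. Let
$\mathcal B$ be the full exceptional collection obtained by mutating $\cO$ to the
front, where it becomes $K_V$. We have
$$\deg L_{E,p}|_{P_J^\pm}=|E\cap J|-\frac{e\mp p}2\in\{-1,0,1\},\qquad
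\deg K_V|_{P_J^\pm}=-1 .$$
So $L_{E,p}-K_V$ is nef and has no higher cohomology. Hence $\mathcal B$ is strong.

For $L\in\mathcal B$ put $\tilde L=\pi^*L+\sum\de_P$, with the sum over the planes on
which $L$ has degree $1$. Let $\cG$ consist of the $30$ bundles $\tilde L$ and, for every
plane $P$ of sign $\pm$, the three bundles
\begin{equation}\label{three}
\tilde K_V+\de_P,\qquad \tilde L_{N',\pm1}+\de_P,\qquad \tilde L_{\emptyset,\pm2}-\de_P .
\end{equation}
The bundles $K_V$, $L_{N',\pm1}$, $L_{\emptyset,\pm2}$ have degrees $-1,0,1$ on $P$, and
the first two have degree $1$ on no plane. The only members of $\mathcal B$ with degree
$1$ on planes of both signs are the $L_{J,0}$ with $|J|=2$, and those planes are
$P_J^\pm$. So every member of $\cG$ has the form $\pi^*L+\sum_{P\in\cT}\de_P$, where
$L\in\mathcal B$ and the planes in $\cT$ are pairwise disjoint.

\begin{lemma}\label{half}
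For $G,G'\in\cG$ and $q>0$ we have $\Ext^q(G,G')=0$.
\end{lemma}

\begin{proof}
Let $G,G'$ correspond to $(L,\cT)$, $(L',\cT')$, and put $M=L'-L$. Pushing forward to
$U$ and then to $V$ gives a triangle
$$\RHom(G,G')\to R\Gamma(V,M)\to\bigoplus_{P\in\cT\setminus\cT'}R\Gamma(P,M).$$
The last two terms lie in degree $0$, as $\mathcal B$ is strong and $\deg M|_P\ge-2$. We
must show that the second map is surjective.

Suppose $P\in\cT\setminus\cT'$ and $b=\deg M|_P\ge0$. If $\deg L|_P\le0$, then $G$ is one
of the first two bundles in \eqref{three}, and $\cT=\{P\}$. If $\deg L'|_P=1$, then $G'$
is the third bundle in \eqref{three}. At least one of these cases occurs, so there is at
most one such $P$. These two observations also show that, for all $i$,
$$d_i(L)\le\deg L|_P-1,\qquad d_i(L')\ge\deg L'|_P-1 .$$
Hence $d_i(M)\ge b$. Say $P=P_J^+$. A monomial in $H^0(P,M)$ has $\xi_j=0$ for $j\in J$
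and $0\le\eta_i\le b$ for $i\notin J$. All $\xi_i$ and $\eta_i$ are then nonnegative, so
the monomial extends to $V$.
\end{proof}

Let $H$ be the pull-back of a line bundle on $U$ of relative degree $1$. We claim that,
after twisting $H$ by a sufficiently ample bundle from $V$, the set
$\cG\cup\{H-G: G\in\cG\}$ generates $D^b(Z_6)$ and has no higher $\Ext$ groups. A set of
line bundles with these properties can be ordered into a full strong exceptional
collection.

By \eqref{three}, $\cG$ generates the categories $\cO_{\de_P}(\de_P)\otimes D^b(P)$, and
therefore also $\pi^*D^b(V)$. Dually, the bundles $H-G$ generate
$\cO_{\de_P}\otimes D^b(P)$ and $H\otimes\pi^*D^b(V)$. Together these generate $D^b(Z_6)$,
by Orlov's formulas for projective bundles and blow-ups \cite{Or}.

For $G,G'\in\cG$, the sum $G+G'$ equals $\sum c_P\de_P$ up to a pull-back from $V$. Here
$0\le c_P\le2$, and $c_P+c_{P'}\le2$ if distinct planes $P,P'$ meet. The derived direct
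image of $G+G'-H$ on $U$ is a line bundle of relative degree $-1$, so $G+G'-H$ is acyclic.
The derived direct image of $H-G-G'$ on $U$ is a line bundle of relative degree $1$ tensored
with an ideal. Locally over $V$, this ideal contains that of a divisor $cs_\infty+c's_0$
with $c+c'\le2$, which is finite over $V$. Hence $R^q\pi_*(H-G-G')=0$ for $q>0$. Serre
vanishing and Lemma \ref{half} now prove the claim. Thus (a) implies (b).

\section{Proof of Theorem \ref{lines}: non-existence}\label{secnon}

In this section $r\ge4$. We show that (b) and (c) fail.

\subsection{Strong collections}
Suppose $Z_n$ has a full strong exceptional collection of line bundles, and fix $T$.

\begin{lemma}\label{chain}
Some difference $M$ of two members has $\al_T\ge r-1$ and $\be_T\ge r-1$.
\end{lemma}

\begin{proof}
We use the standard local description of the Atiyah class by derivatives of a differential.
Let $W=\mathbb A^{r-1}\times\mathbb A^{r-1}$ be a standard chart of $\de_T$, with coordinates
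$z_1,\ldots,z_{n-2}$ and origin $o$. Let $C\subset Z_n$ be the closure of the fiber of
$Y_T\to\de_T$ over $o$. Since the collection is full and strong, $\cO_C$ is quasi-isomorphic
to a bounded complex of direct sums of its members \cite{Bo}. Restrict this complex to $W$,
and trivialize each $\cO(\al,\be)$ by dehomogenizing. We obtain a complex $(F,D)$ of free
$\CC[z]$-modules, homotopy equivalent to the Koszul complex of $z_1,\ldots,z_{n-2}$.

The matrices $D_j=\partial D/\partial z_j$ anticommute with $D$, so they act on the homology
of the fiber $F|_o$. This action is compatible with any chain map $f\colon(F,D)\to(F',D')$,
because differentiating $fD=D'f$ gives $fD_j-D'_jf=D'f_j-f_jD$. On the Koszul complex the
$D_j$ are the contractions, and their product is nonzero. Therefore $D_1\cdots D_{n-2}\ne0$
on $F$.

It follows that there are members $L_0,\ldots,L_{n-2}$ and maps $L_j\to L_{j-1}$ such that
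the $j$-th map restricts on $W$ to a polynomial involving $z_j$. So $L_{j-1}-L_j$ has
nonnegative bidegree on $\de_T$, and positive degree on the factor to which $z_j$ belongs.
Take $M=L_0-L_{n-2}$.
\end{proof}

Neither $M$ nor $-M$ has higher cohomology. Choose $i_0\in T$ and $j_0\notin T$, and consider
the exponent of $M$ given by
\begin{gather*}
\tau_T=1,\qquad \xi_{i_0}=\al_T-r+2,\qquad\eta_{j_0}=\be_T-r+2,\\
\xi_i=1\quad(i\in T\setminus\{i_0\}),\qquad\eta_j=1\quad(j\in T^c\setminus\{j_0\}).
\end{gather*}
By Lemma \ref{corner}, $\eta_i\ge r-3$ for $i\in T$ and $\xi_j\ge r-3$ for $j\notin T$. So all
$\xi_i$ and $\eta_i$ are positive.

Suppose $\tau_{T'}\le0$ for some $T'\ne T$. Then $\al_{T'}\ge\xi(T')\ge1$ and
$\be_{T'}\ge\eta(T'^c)\ge1$. For $j\in T'\setminus T$, Lemma \ref{corner} gives
$$d_j+1\ge\al_{T'}\ge\xi_j+r-1 .$$
Thus $\eta_j\ge r-2>1$, which forces $j=j_0$. In the same way $T\setminus T'=\{i_0\}$. Now
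subtract $1$ from $\xi$ on $T\setminus\{i_0\}$ and add $1$ on $T^c\setminus\{j_0\}$. Both
$\tau_T$ and $\tau_{T'}$ drop by $r-1$ and become negative. This contradicts the first part of
Lemma \ref{corner}.

So all coefficients in \eqref{div} are positive for our exponent, and $K+M$ is effective. By
Serre duality $H^{n-1}(-M)\ne0$, a contradiction. Hence (b) fails.

\subsection{Invariant collections}
Suppose $\cC$ is an $S_n$-invariant full exceptional collection of line bundles. The difference
of two distinct members is acyclic for at least one choice of sign. For two members of one orbit
it is acyclic for both signs. Indeed, if $\gamma L\ne L$ and $\RHom(L,\gamma L)\ne0$, then each
of $L,\gamma L,\gamma^2L,\ldots$ would precede the next.

Let $I=\{1,\ldots,r\}$ and $\Gamma=S_I\times S_{I^c}$. Let $g$ be the product of an $r$-cycle on
$I$ and an $r$-cycle on $I^c$, and let $\cC^g$ be the set of members fixed by $g$. Its size is
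the trace of $g$ on $K_0(Z_n)$, which we read off from Theorem \ref{coll}(1). There $g$ fixes the
$n$ bundles with $E=\emptyset$ or $E=N$, the $2(r^2-2m-1)$ sheaves on $\de_I$ and $\de_{I^c}$,
and, if $r$ is even, the bundles $G_{I,0}$ and $G_{I^c,0}$. Therefore
\begin{equation}\label{count}
|\cC^g|=2r^2 .
\end{equation}
We will contradict this by sorting $\cC^g$ according to $u$ modulo $r$.

\begin{lemma}\label{residue}
Each residue of $u$ modulo $r$ occurs for at most $2r$ members of $\cC^g$.
\end{lemma}

\begin{proof}
For a $g$-invariant line bundle $M$ with $r\mid u$, put
$$\phi(M)=1+u/r-\lceil\al_I/r\rceil-\lceil\al_{I^c}/r\rceil .$$
Suppose $M$ is acyclic. The only nonempty $g$-stable faces of $\Sigma$ are the vertices $I$ and
$I^c$. Apply Lemma \ref{lef} to the exponent equal to $a$ on $I$ and $u/r-a$ on $I^c$. For every
integer $a$, exactly one of the inequalities $ra<\al_I$ and $u-ra<\al_{I^c}$ holds. This means
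that $\phi(M)=0$.

Since $\phi(\cO)=1$, the matrix $\big(\phi(L'-L)\big)$, indexed by the members with a given
residue, is unitriangular. As a function of $L'$, each row is the sum of $(u-\al_I-\al_{I^c})/r$,
a function of $\al_I\bmod r$, and a function of $\al_{I^c}\bmod r$. So its rank is at most
$1+(2r-1)$.
\end{proof}

\begin{lemma}\label{types}
Every $L\in\cC^g$ is of one of the following types:
\begin{itemize}
\item[(I)] $L$ is $S_n$-invariant;
\item[(II)] $L=L_0\pm\de_I$ or $L=L_0\pm\de_{I^c}$, where $L_0$ is $S_n$-invariant;
\item[(III)] $L$ is $\Gamma$-invariant, and for some integer $c$ the vector $d$ equals $c$ on one
of $I,I^c$ and $c+1$ on the other.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose $h=d_i-d_j\ge2$. The acyclic bundle $L-(ij)L$ has $u=0$ and
$d=h(\mathbf e_i-\mathbf e_j)$. For the exponent $\xi=\mathbf e_i-\mathbf e_j$, the negative
vertices are $j^+$, $j^-$ and some of the $T$. Each $T$ is adjacent to exactly one of $j^\pm$, so
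$\Sigma_\xi$ is disconnected, which is impossible. Thus $d$ is constant or is as in (III), and its
stabilizer $\Gamma_d$ is $S_n$ or $\Gamma$.

Let $\gamma\in\Gamma_d$ with $\gamma L\ne L$. Then $L-\gamma L=\sum c_T\de_T$ is acyclic with both
signs. The exponent $0$ shows that exactly one $c_T$ is negative and exactly one is positive. So
the function $T\mapsto\al_T$ differs from each of its $\Gamma_d$-translates in at most two places.

Consider a $\Gamma_d$-orbit of sets $T$, of size $s>1$. Then $s\ge r^2$. Let $s_1,s_2,\ldots$ be
the sizes of the level sets of $\al$ on it. Averaged over $\gamma$, the number of $T$ in the orbit
with $\al_{\gamma T}\ne\al_T$ is $s-\sum s_j^2/s$. If all $s_j\le s-2$, this is at least
$4-8/s>2$. So $\al$ is constant on the orbit, with at most one exception. An exception is fixed by
$g$, so it is $I$ or $I^c$.

If $\Gamma_d=\Gamma$, then $I$ and $I^c$ are orbits of size $1$, and $L$ has type (III). If
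$\Gamma_d=S_n$, then up to exchanging $I$ and $I^c$ we have $L=L_0+a\de_I$ with $L_0$ invariant.
If $a\ne0$, then $a(\de_I-\de_{I^c})$ is acyclic, and Lemma \ref{corner} gives $|a|=1$.
\end{proof}

\begin{lemma}\label{six}
Each residue of $u$ modulo $r$ occurs for at most $6$ members of types \emph{(I)} and \emph{(II)}.
\end{lemma}

\begin{proof}
Let $\gamma$ be an $n$-cycle that exchanges $I$ and $I^c$. It has no stable nonempty face. By Lemma
\ref{lef}, an acyclic $\gamma$-invariant bundle has no constant exponent, that is, $n\nmid u$. So
distinct members of type (I) have distinct $u$ modulo $n$.

The members of type (II) come in pairs $\{L_0+a\de_I,\ L_0+a\de_{I^c}\}$ with $a=\pm1$. Given two
distinct pairs, one can pick a member of each so that the difference is $L_0-L_0'$ or
$L_0-L_0'\pm(\de_I+\de_{I^c})$. This is $\gamma$-invariant, so the pairs have distinct $u$ modulo
$n$. Hence each residue modulo $n=2r$ occurs at most $3$ times.
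\end{proof}

\begin{lemma}\label{spread}
Let $M$ be an acyclic $\Gamma$-invariant line bundle with $d=\mu-1$ on $I$, $d=\mu+1$ on $I^c$,
and $u=r\mu+w$. Then $|w|\le2$.
\end{lemma}

\begin{proof}
Passing to $K-M$ and exchanging $I$ with $I^c$ replaces $(\mu,w)$ by $(-2-\mu,-w)$. The involution
in $S_2$ replaces $w$ by $-w$. So it suffices to exclude $\mu\ge-1$, $w\le-3$. Put $h=\mu+1$.

\smallskip
\emph{Case $\mu\ge2$.}
The interval $[h+1,(r-1)h-1]$ contains at least $3r-7\ge r$ integers. Choose $y\equiv u\pmod r$ in
it. There are three exponents which equal $(u-y)/r$ on $I$, and which on $I^c$ have sum $y$ and
\begin{itemize}
\item[(i)] all entries in $[0,h]$;
\item[(ii)] one entry $-1$ and the others in $[0,h]$;
\item[(iii)] one entry $h+1$ and the others in $[0,h]$.
\end{itemize}
They have the same $\tau_I$ and the same $\tau_{I^c}$. Apply Lemma \ref{lef} to an $r$-cycle on
$I$. In (i), the fixed negative vertices are among $I$ and $I^c$, so exactly one of these is
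negative. In (ii) there is one more, $j^+$ with $j\in I^c$. It is adjacent to $I^c$ and not to $I$,
so $I^c$ must be the negative one. In (iii) the extra vertex is $j^-$, so $I$ must be the negative
one. This is a contradiction.

\smallskip
\emph{Case $\mu\in\{0,1\}$.}
Here $u+r\le rh-3\le(r-1)h-1$. Let $a\ge0$ be minimal with $y=u+r+2a\ge0$. Then $y\le(r-1)h-1$. So
there are two exponents which equal $(-1-a,-1-a,-1,\ldots,-1)$ on $I$ and have the forms (i) and
(ii) on $I^c$. In the notation of Lemma \ref{euler}, both have $B=\emptyset$. The first has $A=I$,
so $I$ is negative. The second has $A=I\cup\{j\}$, so exactly one $r$-subset of $A$ is not negative.
Every value of the exponent on $I$ occurs there at least twice, so $\Gamma$-invariance forces this
subset to be $I$. But the two exponents have the same $\tau_I$.

\smallskip
\emph{Case $\mu=-1$.}
Now $d=-2$ on $I$ and $d=0$ on $I^c$. Consider the exponent
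$$(-2,-2,-1,\ldots,-1\mid w+2,0,\ldots,0).$$
It has $A=I\cup\{r+1\}$ and $B=I\setminus\{1,2\}$. By Lemma \ref{euler}, exactly two of the three
$r$-sets between $B$ and $A$ are negative. The transposition $(1\,2)$ exchanges the two other than
$I$. So $I$ is not negative, and $\al_I\le-r-2$.

Next choose $a\in\{1,2\}$ with $a\equiv w\pmod2$, and consider
$$\big(-1-a,-1,\ldots,-1\ \big|\ \tfrac{w+a}2,\tfrac{w+a}2,0,\ldots,0\big).$$
It has $A=I\cup\{r+1,r+2\}$ and $B=I\setminus\{1\}$. Now exactly one of the three $r$-sets between
$B$ and $A$ is negative, and by symmetry it is $I$. So $\al_I>-r-a\ge-r-2$, a contradiction.
\end{proof}

We can now finish. For a member of type (III) put $w=u-rc$. This number does not change under a
permutation that exchanges $I$ and $I^c$. So, to compare its values on two members, we may assume
that $d$ takes its larger value on $I$ for one of them and on $I^c$ for the other. By Lemma
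\ref{spread}, the two values of $w$ differ by at most $2$. Hence the members of type (III) occupy at
most three residues of $u$ modulo $r$. Since $r\ge4$, some residue has no member of type (III).
Lemmas \ref{residue}, \ref{types} and \ref{six} give
$$|\cC^g|\le2r(r-1)+6<2r^2,$$
which contradicts \eqref{count}. So (c) fails, and Theorem \ref{lines} is proved.\qed

\end{document}
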